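\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ed}{ext.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Db}[1]{\mathscr{D}^b(#1)}
\newcommand{\md}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\umd}[1]{#1\text{-}\underline{\mathrm{mod}}}
\newcommand{\omd}[1]{#1\text{-}\overline{\mathrm{mod}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}

\title{\bf Extension dimensions: short proofs for derived and stable equivalences}
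\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Zhang and Zheng on the extension dimensions of derived equivalent and of stably equivalent Artin algebras. Their two results on derived equivalences follow from one observation: the extension dimension does not change if the generator is allowed to be a complex. Their result on stable equivalences follows from Auslander's defect formula by induction on the number of extensions, without any discussion of nodes.
\end{abstract}

\section{Introduction}

The extension dimension $\ed(A)$ of an Artin algebra $A$ counts the extensions needed to obtain all finitely generated $A$-modules from a single one. It was defined by Beligiannis \cite{b08}, in analogy with Rouquier's dimension of a triangulated category \cite{r08}, and it vanishes exactly for the representation-finite algebras. Zhang and Zheng \cite{zz} described its behaviour under derived and stable equivalences. They first identify it with the weak resolution dimension, and then transport long exact sequences from one algebra to the other, by a different construction for each of their three theorems. This note deals with the following question:

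\emph{Can these theorems be obtained directly from the definition of the extension dimension?}

We show that they can, in full generality. The first theorem involves the length $\ell(F(A))$ of the tilting complex $F(A)$.

\begin{Theo}\label{main-der}{\rm (Theorem \ref{der-thm}; \cite[Theorem 1.1]{zz})}
For every derived equivalence $F:\Db{A}\to\Db{B}$ of Artin algebras,
$$|\ed(A)-\ed(B)|\le \ell(F(A))-1.$$
\end{Theo}

The proof in \cite{zz} relies on the stable functors of \cite{hx10,hp17}. We use instead the fact that a module built in $m$ steps from a given \emph{complex} is also built in $m$ steps from a module depending only on that complex (Lemma \ref{key}). A derived equivalence can then be applied to the generator as it stands, and the theorem reduces to counting the terms of a complex.

This fact is proved by truncating resolutions. The truncations are the syzygy and cosyzygy complexes of \cite{ai07,wei}, and their compatibility with triangles is due to Wei \cite[Proposition 3.8]{wei}. The closest earlier work is \cite{zz2}, where these complexes are used to bound extension dimensions in recollements; those bounds specialize to Theorem \ref{main-der}. The point of Lemma \ref{key} is that it puts no condition on the complex, so that syzygies disappear from all its applications.

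The second theorem concerns stable equivalences.

\begin{Theo}\label{main-st}{\rm (Theorem \ref{st-thm}; \cite[Theorem 1.2]{zz})}
Stably equivalent Artin algebras have the same extension dimension.
\end{Theo}

Here \cite{zz} works with exceptional nodes, generator-cogenerators and minimal exact sequences, following the methods of \cite{guo,c21}; see \cite{zts} for an extension of the theorem to syzygy categories. We need none of these notions. In the inductive definition of the extension dimension, the kernel of each short exact sequence lies in $\add(T)$ for a fixed module $T$. It is therefore enough to know the kernel of the transported sequence up to a fixed finite list of summands, and Auslander's defect formula provides such a list. The use of defects and of the functor $\tau F\tau^{-1}$ for a stable equivalence $F$ goes back to Auslander and Reiten (see \cite[Chapter X]{ars}), and our Lemma \ref{detect} is a form of Auslander's theorem on morphisms determined by modules (see \cite[Chapter XI]{ars} and \cite{ringel}).

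The third theorem is another application of Lemma \ref{key}. We obtain it under a slightly weaker hypothesis than in \cite{zz}, and without the silting theorem of Buan and Zhou \cite{bz}.

\begin{Theo}\label{main-silt}{\rm (Theorem \ref{silt-thm}; cf.\ \cite[Theorem 1.4]{zz})}
Let $P$ be a separating $2$-term silting complex over an Artin algebra $A$, and put $B:=\End_{\Db{A}}(P)$. Then $\ed(A)\le\ed(B)$. Equality holds if $\Ext^2_A(\T(P),\F(P))=0$, in particular if $\id(X)\le 1$ for all $X\in\F(P)$.
\end{Theo}

Section 2 sets up the notation and proves Lemma \ref{key}. Section 3 deduces Theorems \ref{main-der} and \ref{main-silt}. Section 4, which uses neither Lemma \ref{key} nor Section 3, proves Theorem \ref{main-st}. No lemma of \cite{zz} is assumed. Besides textbook facts on derived categories and on the Auslander--Reiten translation, the only result quoted without proof is Rickard's Morita theorem.

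\section{Preliminaries}

\subsection{Stable equivalences and derived equivalences}

Algebras are nonzero Artin algebras over a commutative Artin ring $k$, and $\DD$ is the usual duality. We write $\md{A}$ for the category of finitely generated left $A$-modules, and ``module'' means an object of this category. The composite of $f:X\to Y$ and $g:Y\to Z$ is $gf$. Endomorphism algebras are given the opposite multiplication, so that $\Hom(P,-)$ takes values in left $\End(P)$-modules. The direct summands of finite direct sums of copies of $X$ form the subcategory $\add(X)$. We shall use the following remark several times: \emph{if $1_X$ is a sum of morphisms factoring through $L_1,\dots,L_r$, then $X$ is a direct summand of $L_1\oplus\dots\oplus L_r$.}

Let $\umd{A}$ and $\omd{A}$ be the stable categories modulo projectives and modulo injectives. The translation $\tau=\DD\Tr$ is an equivalence $\umd{A}\to\omd{A}$, with quasi-inverse $\tau^{-1}=\Tr\DD$ \cite[Chapter IV]{ars}. A \emph{stable equivalence} is an equivalence of additive categories $\umd{A}\to\umd{B}$. By the remark above,
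\begin{equation}\label{retract}
\text{if $X$ is a retract of $L$ in $\umd{A}$, then $X\in\add(L\oplus A)$ in $\md{A}$.}
\end{equation}

Let $\Db{A}$ be the derived category of complexes of modules with bounded cohomology. We identify modules with complexes whose cohomology is concentrated in degree $0$. A \emph{projective resolution} of an object of $\Db{A}$ is a bounded above complex of projective modules isomorphic to it. Morphisms in $\Db{A}$ starting at such a complex are homotopy classes of chain maps. \emph{Injective resolutions} are defined dually. The brutal truncations $\sigma_{\le j}$ and $\sigma_{\ge j}$ keep the terms of a complex in the indicated degrees and replace all others by zero. They are exact functors on the category of complexes.

A \emph{derived equivalence} is a triangle equivalence $F:\Db{A}\to\Db{B}$. A \emph{tilting complex} over $A$ is a bounded complex $P$ of projective modules which generates the homotopy category of such complexes as a thick subcategory and satisfies $\Hom_{\Db{A}}(P,P[i])=0$ for $i\ne0$. By Rickard's theorem \cite{r89}, $F(A)$ is isomorphic to a tilting complex for each derived equivalence $F$. Conversely, if $P$ is a tilting complex and $B=\End_{\Db{A}}(P)$, then there is a derived equivalence $F$ with $F(P)\simeq B$. The \emph{length} $\ell(F(A))$ is $b-a+1$, where $a$ and $b$ are the lowest and highest degrees of the nonzero terms in the minimal (that is, radical) projective resolution of $F(A)$.

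\subsection{Extension dimensions}

For $C\in\Db{A}$ put $[C]_1:=\add(C)$. For $m\ge2$, let $[C]_m$ consist of the direct summands of those objects $E$ which fit into a triangle
$$U\lra E\lra V\lra U[1]\quad\text{with } U\in[C]_1 \text{ and } V\in[C]_{m-1}.$$
Unlike in Rouquier's construction, we do not close under shifts. The subcategory $[C]_m$ is closed under finite direct sums and direct summands. It is contained in $[C]_{m+1}$, and in $[C']_m$ whenever $C\in\add(C')$. A derived equivalence $F$, for example a shift, maps $[C]_m$ into $[F(C)]_m$.

In $\Db{A}$, modules are closed under extensions and direct summands, and triangles of modules correspond to short exact sequences. So for a module $T$, the subcategory $[T]_m$ lies in $\md{A}$ and is the one defined in \cite{b08,zz} by means of short exact sequences.

\begin{Def}{\rm (\cite{b08})} {\rm The \emph{extension dimension} of $A$ is
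$$\ed(A):=\inf\{n\ge0\mid \md{A}=[T]_{n+1}\text{ for some module } T\}.$$}
\end{Def}

The radical filtration shows that this number is finite. It remains the same if $T$ is allowed to be a complex:

\begin{Lem}\label{key}
For each $C\in\Db{A}$ there is a module $M$ such that $\md{A}\cap[C]_m\subseteq[M]_m$ for all $m\ge1$. In particular, $\md{A}\subseteq[C]_m$ implies $\ed(A)\le m-1$.
\end{Lem}

\begin{proof}
Write $\sigma:=\sigma_{\le0}$, choose a projective resolution $P_C$ of $C$, and put $C':=\sigma P_C\oplus A$. We prove by induction on $m$ that
\begin{equation}\label{left}
\sigma P\in[C']_m\quad\text{for every projective resolution $P$ of an object of $[C]_m$.}
\end{equation}
Up to homotopy, $P$ is a retract of a complex $Q$ of the following form. If $m=1$, then $Q$ is a finite direct sum of copies of $P_C$. If $m>1$, then $Q$ is the mapping cone of a chain map $V[-1]\to U$, where $U$ and $V$ are projective resolutions of objects of $[C]_1$ and $[C]_{m-1}$. In both cases $\sigma Q\in[C']_m$. In the second case this follows by induction from the exact sequence $0\to\sigma U\to\sigma Q\to\sigma V\to0$.

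Choose chain maps $u:P\to Q$, $v:Q\to P$ and a homotopy $h$ with $1_P-vu=dh+hd$. In degrees $\le0$, the only term of this identity that involves $P^1$ is $h^1d^0$, in degree $0$. Hence $1_{\sigma P}$ is homotopic to the sum of $\sigma(v)\sigma(u)$ and the composite of chain maps
$$\sigma P\lraf{d^0}P^1\lraf{h^1}\sigma P,$$
where the projective module $P^1$ is placed in degree $0$. Thus $\sigma P$ is a direct summand of $\sigma Q\oplus P^1\in[C']_m$, which proves \eqref{left}.

Next choose an injective resolution $I_{C'}$ of $C'$ and put $M:=\sigma_{\ge0}I_{C'}\oplus\DD(A_A)$. The same argument, in which the extra term is now $d^{-1}h^0$ and factors through the injective module $I^{-1}$, gives
\begin{equation}\label{right}
\sigma_{\ge0}I\in[M]_m\quad\text{for every injective resolution $I$ of an object of $[C']_m$.}
\end{equation}
As $C'$ has no cohomology in positive degrees, $\sigma_{\ge0}I_{C'}$ has cohomology only in degree $0$. So $M$ is a module.

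Finally, let $X$ be a module in $[C]_m$. Its ordinary projective and injective resolutions are unchanged by $\sigma_{\le0}$ and $\sigma_{\ge0}$, respectively. Hence $X\in[C']_m$ by \eqref{left}, and then $X\in[M]_m$ by \eqref{right}.
\end{proof}

\section{Derived equivalences}

By Lemma \ref{key}, to bound the extension dimension of an algebra it suffices to build the images of its modules under a derived equivalence from one complex. We do this first for arbitrary derived equivalences, and then for those given by separating silting complexes.

\subsection{Arbitrary derived equivalences}

We begin with a well-known estimate (compare \cite[Lemma 2.1]{hx10}).

\begin{Lem}\label{range}
Let $F:\Db{A}\to\Db{B}$ be a derived equivalence with quasi-inverse $G$. Suppose that $F(A)$ has a projective resolution concentrated in the degrees $[a,b]$. Then, for all $X\in\md{A}$ and $Y\in\md{B}$, the cohomology of $F(X)$ lies in the degrees $[a,b]$ and that of $G(Y)$ in the degrees $[-b,-a]$.
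\end{Lem}

\begin{proof}
The group $H^i(G(Y))\simeq\Hom_{\Db{B}}(F(A),Y[i])$ is zero unless $-i\in[a,b]$. This proves the second assertion, which applies in particular to $G(B)$ and $G(\DD B)$. Moreover,
$$H^i(F(X))\simeq\Hom_{\Db{A}}(G(B),X[i]),\qquad \DD H^i(F(X))\simeq\Hom_{\Db{A}}(X[i],G(\DD B)).$$
There is no nonzero morphism from a complex with cohomology in degrees $\le j$ to a complex with cohomology in degrees $>j$. So the first group vanishes for $i<a$, and the second for $i>b$.
\end{proof}

\begin{Theo}\label{der-thm}
For every derived equivalence $F:\Db{A}\to\Db{B}$ of Artin algebras,
$$|\ed(A)-\ed(B)|\le \ell(F(A))-1.$$
\end{Theo}

\begin{proof}
Put $n:=\ell(F(A))-1$. After shifting $F$, we may take $[a,b]=[0,n]$ in Lemma \ref{range}. Then both $G$ and $F[n]$ send modules to complexes with cohomology in the degrees $[-n,0]$. We deduce $\ed(B)\le\ed(A)+n$ from this property of $G$. The same argument for $F[n]$ gives $\ed(A)\le\ed(B)+n$.

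Let $m:=\ed(A)+1$, choose a module $T$ with $\md{A}=[T]_m$, and put
$$C:=T[n]\oplus\bigoplus_{j=0}^{n-1}A[j].$$
For a $B$-module $Y$, take a projective resolution $P$ of $G(Y)$ without terms in positive degrees. The complex $\sigma_{\le-n}P$ has cohomology only in degree $-n$, so it lies in $(\md{A})[n]\subseteq[C]_m$. The $n$ triangles
$$P^{-j}[j]\lra\sigma_{\le-j}P\lra\sigma_{\le-j-1}P\lra P^{-j}[j+1]\qquad(j=n-1,\dots,0)$$
then show that $G(Y)\simeq\sigma_{\le0}P$ lies in $[C]_{m+n}$. Therefore $\md{B}\subseteq[F(C)]_{m+n}$, and Lemma \ref{key} gives $\ed(B)\le m+n-1=\ed(A)+n$.
\end{proof}

\subsection{Separating $2$-term silting complexes}

A complex $P=(P^{-1}\lraf{d}P^0)$ of projective $A$-modules is a \emph{$2$-term silting complex} if it satisfies the generation condition for tilting complexes and $\Hom_{\Db{A}}(P,P[1])=0$. It is \emph{separating} if every indecomposable module belongs to one of the classes
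\begin{align*}
\T(P)&:=\{U\in\md{A}\mid\Hom_{\Db{A}}(P,U[1])=0\},\\
\F(P)&:=\{V\in\md{A}\mid\Hom_{\Db{A}}(P,V)=0\}.
\end{align*}
The next lemma is \cite[Proposition 5.7]{bz}; we include a proof.

\begin{Lem}\label{tilting}
A separating $2$-term silting complex $P$ is a tilting complex.
\end{Lem}

\begin{proof}
After deleting contractible summands, the image of $d$ lies in the radical of $P^0$. If $Q$ is an indecomposable summand of $P^{-1}$, then the projection $P^{-1}\to Q$ does not factor through $d$, so $Q\notin\T(P)$. Hence $P^{-1}\in\F(P)$. This means that $s=0$ is the only map $s:P^0\to P^{-1}$ with $sd=0$. Every chain map $P\to P[-1]$ is given by such an $s$, so $\Hom_{\Db{A}}(P,P[-1])=0$. For $|i|\ge2$ there are no nonzero chain maps $P\to P[i]$, for degree reasons.
\end{proof}

\begin{Theo}\label{silt-thm}
Let $P$ be a separating $2$-term silting complex over an Artin algebra $A$, and put $B:=\End_{\Db{A}}(P)$. Then $\ed(A)\le\ed(B)$. Equality holds if $\Ext^2_A(\T(P),\F(P))=0$, in particular if $\id(X)\le 1$ for all $X\in\F(P)$.
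\end{Theo}

\begin{proof}
By Lemma \ref{tilting} and Rickard's theorem, there is a derived equivalence $F:\Db{A}\to\Db{B}$ with $F(P)\simeq B$. Let $G$ be a quasi-inverse. Lemma \ref{range}, applied to $G$, shows that $G$ sends modules to complexes with cohomology in the degrees $[-1,0]$, and $F$ sends modules to complexes with cohomology in the degrees $[0,1]$. Since $H^i(F(X))\simeq\Hom_{\Db{A}}(P,X[i])$, a module $X$ lies in $\T(P)$ exactly when $H^1(F(X))=0$, and in $\F(P)$ exactly when $H^0(F(X))=0$.

As $P$ is separating, it follows that $F(X)\simeq Y\oplus Y'[-1]$ with $B$-modules $Y,Y'$, for every $A$-module $X$. So $\md{B}=[N]_m$ implies $\md{A}\subseteq[G(N\oplus N[-1])]_m$. By Lemma \ref{key}, $\ed(A)\le\ed(B)$.

Now suppose $\Ext^2_A(\T(P),\F(P))=0$, and let $Y$ be a $B$-module. With $U:=H^0(G(Y))$ and $V:=H^{-1}(G(Y))$ we have a triangle
$$V[1]\lra G(Y)\lra U\lraf{w}V[2].$$
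Applying $F$ and taking cohomology gives exact sequences
$$H^{-2}(F(U))\to H^0(F(V))\to H^{-1}(Y),\qquad H^1(Y)\to H^1(F(U))\to H^3(F(V)),$$
all of whose outer terms vanish. Thus $V\in\F(P)$ and $U\in\T(P)$. Hence $w=0$ and $G(Y)\simeq U\oplus V[1]$. So $\md{A}=[T]_m$ implies $\md{B}\subseteq[F(T\oplus T[1])]_m$, and Lemma \ref{key} gives $\ed(B)\le\ed(A)$.
\end{proof}

\section{Stable equivalences}

In this section we transport short exact sequences along a stable equivalence, one at a time. An exact sequence
$$\delta:\quad 0\lra X\lraf{f}Y\lraf{g}Z\lra0$$
in $\md{A}$ has two \emph{defects},
$$\delta^*(W):=\Coker\Hom_A(W,g)\quad\text{and}\quad\delta_*(U):=\Coker\Hom_A(f,U).$$
Maps into $Z$ that factor through a projective module lift along $g$. Hence $\delta^*(W)$ is also the cokernel of $\underline{\Hom}_A(W,g)$, and $\delta^*$ is a contravariant functor on $\umd{A}$ which depends only on the class of $g$ in $\umd{A}$. Dually, $\delta_*$ is a covariant functor on $\omd{A}$. We recall Auslander's defect formula with its standard proof (see \cite[Section IV.4]{ars} and \cite{krause}).

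\begin{Lem}\label{defect}
There is an isomorphism $\DD\delta^*(W)\simeq\delta_*(\tau W)$, natural in $W$.
\end{Lem}

\begin{proof}
A minimal projective presentation $P_1\to P_0\to W\to0$ gives an exact sequence
$$0\lra\Hom_A(W,-)\lra\Hom_A(P_0,-)\lra\Hom_A(P_1,-)\lra\Tr W\otimes_A-\lra0.$$
The snake lemma for $\Hom_A(P_0,\delta)\to\Hom_A(P_1,\delta)$ identifies $\delta^*(W)$ with the kernel of $\Tr W\otimes_Af$. Now apply $\DD$ and use $\DD(\Tr W\otimes_A-)\simeq\Hom_A(-,\tau W)$. Naturality follows by lifting maps to the presentations.
\end{proof}

We say that a module $V$ \emph{detects} $\delta^*$ if, for every module $W$ and every nonzero $x\in\delta^*(W)$, there is a morphism $\varphi:V\to W$ with $\delta^*(\varphi)(x)\ne0$. (In Auslander's terminology, $g$ is right $V$-determined.) This condition is expressed entirely in the additive category $\umd{A}$.

\begin{Lem}\label{detect}
Suppose that $\tau V\simeq T$ in $\omd{A}$. Then $V$ detects $\delta^*$ if and only if $1_X$ is the sum of a map factoring through a module in $\add(T)$ and a map factoring through $f$.
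\end{Lem}

\begin{proof}
The kernels of the maps $\delta^*(\varphi)$, for $\varphi:V\to W$, have zero intersection exactly when the images of their duals span $\DD\delta^*(W)$. Use Lemma \ref{defect} and the fact that $\tau$ is an equivalence. We see that $V$ detects $\delta^*$ if and only if, for every module $U$, the images of the maps $\delta_*(\psi)$, for $\psi:T\to U$, span $\delta_*(U)$. By the definition of $\delta_*$, this says that every map $X\to U$ is the sum of a map factoring through a module in $\add(T)$ and a map factoring through $f$. That holds for all maps starting at $X$ if and only if it holds for $1_X$.
\end{proof}

\begin{Lem}\label{transport}
Let $F:\umd{A}\to\umd{B}$ be a stable equivalence, let $T$ be an $A$-module, and put
$$N:=F(T)\oplus\tau F(\tau^{-1}T)\oplus B.$$
If the first term $X$ of $\delta$ lies in $\add(T)$, then there is an exact sequence of $B$-modules
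$$\varepsilon:\quad0\lra K\lraf{i}F(Y)\oplus Q\lraf{p}F(Z)\lra0$$
with $Q$ projective and $K\in\add(N)$.
\end{Lem}

\begin{proof}
Let the two components of $p$ be a representative of $F(g)$ and a projective cover $Q\to F(Z)$, and let $i$ be the kernel of $p$. In $\umd{B}$ we identify $F(Y)\oplus Q$ with $F(Y)$, so that $p=F(g)$. Then $\varepsilon^*\circ F\simeq\delta^*$.

Since $X\in\add(T)$, Lemma \ref{detect} shows that $\tau^{-1}T$ detects $\delta^*$. As $F$ is an equivalence, $F(\tau^{-1}T)$ detects $\varepsilon^*$. By Lemma \ref{detect} for $B$, we can write
$$1_K=s+ti,\quad\text{where $s$ factors through a module in }\add(\tau F(\tau^{-1}T)).$$

It remains to factor $i$. In $\umd{A}$, every morphism $h:W\to Y$ with $gh=0$ factors through $f$. Indeed, if $gh$ factors through a projective module, then $gh=gh'$ for a map $h'$ factoring through the same projective module, and $h-h'$ factors through $f$. The equivalence $F$ preserves this property of the pair $(f,g)$. Since $pi=0$, the morphism $i$ factors through $F(X)$ in $\umd{B}$. So in $\md{B}$ it factors through $F(X)\oplus Q'$ with $Q'$ projective, and this module lies in $\add(F(T)\oplus B)$ by \eqref{retract}. Thus both $s$ and $ti$ factor through modules in $\add(N)$, whence $K\in\add(N)$.
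\end{proof}

\begin{Theo}\label{st-thm}
Stably equivalent Artin algebras have the same extension dimension.
\end{Theo}

\begin{proof}
Let $F$, $T$ and $N$ be as in Lemma \ref{transport}. We show by induction on $m$ that $L\in[T]_m$ implies $F(L)\in[N]_m$. For $m=1$ this follows from \eqref{retract}. For $m>1$, the module $L$ is a direct summand of the middle term of an exact sequence $0\to X\to Y\to Z\to0$ with $X\in\add(T)$ and $Z\in[T]_{m-1}$. By induction $F(Z)\in[N]_{m-1}$, so the sequence $\varepsilon$ of Lemma \ref{transport} gives $F(Y)\in[N]_m$. By \eqref{retract}, $F(L)\in\add(F(Y)\oplus B)\subseteq[N]_m$.

Every $B$-module is stably isomorphic to some $F(L)$, and hence lies in $\add(F(L)\oplus B)$. Therefore $\md{A}=[T]_m$ implies $\md{B}=[N]_m$. This proves $\ed(B)\le\ed(A)$, and a quasi-inverse of $F$ gives the opposite inequality.
\end{proof}

\end{document}
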